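\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ST}{\ensuremath{\mathsf{ST}}}
\newcommand{\BWT}{\ensuremath{\mathsf{BWT}}}
\newcommand{\row}{\mathtt{row}}
\newcommand{\key}{\mathtt{key}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\occ}{\mathtt{occ}}
\newcommand{\pocc}{\mathtt{pocc}}
\newcommand{\socc}{\mathtt{socc}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the bounds for composite repetition-aware indexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belazzougui, Cunial, Gagie, Prezza and Raffinot obtained two indexes for
repetitive strings by pairing the run-length encoded BWT with the LZ77
factorization and with the compact directed acyclic word graph (CDAWG). We
derive the bounds of both from one short argument, whose only imported tool is
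predecessor search. We name a suffix by a two-digit number in base $n$, made of
its lexicographic rank and its starting position. Prepending a character then
adds a constant to all the names in a BWT run. A table of such constants both
counts and locates, with no rank queries and no separate toehold lemma. An
extremal choice of a partition of the text gives constant time for each further
occurrence. The same names yield a short proof for the suffix tree
representation of the same authors.
\end{abstract}

\section{Introduction}

The repetitiveness of a string of length $n$ can be measured by the number $z$
of its LZ77 factors, by the numbers $r$ and $\overline{r}$ of runs in the
Burrows-Wheeler transform (BWT) of the string and of its reverse, or by the
numbers $e$ and $e^{\ell}$ of right and left extensions of its maximal repeats.
The main result of Belazzougui et al.\ \cite[Theorems 3 and 4]{BCGPR} consists
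of two tradeoffs for reporting the $\occ$ occurrences of a pattern of length
$m$. The first is $O(z+r+\overline{r})$ words and
$O(m(\log\log n+\log z)+\pocc\log^{\epsilon}z+\socc\log\log n)$ time, where
$\pocc$ and $\socc$ count primary and secondary occurrences. The second is
$O(e)$ words, or $O(e^{\ell})$ words, and $O(m\log\log n+\occ)$ time. The first
is proved with two run-length encoded BWTs, a structure that ranks a string
among the factors, and two structures for range reporting in the plane. The
second is proved with a run-length encoded BWT and the CDAWG. Later indexes in
$O(e)$ words are faster and drop the BWT, but they need machinery for decoding
the labels of the CDAWG \cite{BC,Inenaga}.

Both tradeoffs follow from an index with $O(r)$ words and $O(m\log\log n+\occ)$
time. Nishimoto and Tabei \cite{NT} gave such an index, with an even smaller
factor on $m$. The shortest route to it that we know in the literature has five
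steps: (i) rank queries on the run-length encoded BWT \cite{MNSV}; (ii) backward
search by rank queries \cite{FM}; (iii) the toehold lemma, which adds suffix
array samples and a second invariant to the search in order to locate one
occurrence \cite{PP}, and whose proof was simplified in \cite{BGI}; (iv) the
lemma of the $r$-index that leads from one occurrence to the next \cite{GNP};
and (v) the move structure of \cite{NT}, whose analysis was condensed in
\cite{BGR}. Without step (v) every occurrence costs a predecessor query, which
neither tradeoff allows in general.

In this paper we keep the plan of that route, namely finding one occurrence and
walking to the others, and we remove most of its parts. Specifically, we run the
search on \emph{keys}, integers that hold a row and a text position at once.
Steps (i), (ii) and (iii) then become one table and one invariant, and a
backward step just clips an interval and shifts it (Lemma \ref{lem:search}). The
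observation that justifies the shift is also all of step (iv) (Lemma
\ref{lem:shift}). In step (v), the proof in \cite{BGR} follows three sets by
induction through a sequence of splits: we take instead a partition with as many
parts as possible, and read off both of the properties we need (Lemma
\ref{lem:walk}). Keys also replace the three properties of the CDAWG on which
the suffix tree of \cite{BCGPR} rests (Theorem \ref{thm:tree}). None of the
bounds is new, and the known ideas behind each lemma are credited where it is
stated. Our contribution is the shorter proof.

\section{Preliminaries}

Let $T[0..n-1]$, with $n\geq 2$, consist of $n-1$ characters from $[1..\sigma]$
followed by $\#=0$. Positions are taken modulo $n$. We write $T_p$ for the
infinite string $T[p]T[p+1]\cdots$. Since $\#$ is unique, $T_0,\dots,T_{n-1}$
are distinct, and they are ordered like the suffixes of $T$. As in \cite{BCGPR},
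occurrences are circular: $W$ \emph{occurs} at $p$ iff it is a prefix of $T_p$.
This is the usual notion, unless $W$ contains $\#$ before its last position, in
which case $W$ has no occurrence in the usual sense. Patterns are nonempty.

Let $\row(p)\in[0..n-1]$ be the lexicographic rank of $T_p$, and let $\nxt(p)$
be the position in row $(\row(p)+1)\bmod n$. The occurrences of a string occupy
consecutive rows. The BWT is defined by $\BWT[\row(p)]=T[p-1]$. A \emph{run} is
a maximal interval of rows with the same BWT character, and $r$ is the number of
runs. The row of position $0$ is a run by itself, so $r\geq 2$. For
$p\in[0..n-1]$ we define
\[
\key(p)=n\cdot\row(p)+p .
\]
Keys are ordered like rows. Dividing a key by $n$ gives the row as the quotient
and the position as the remainder.

A \emph{maximal repeat} is a string whose occurrences are preceded by at least
two distinct characters and are followed by at least two distinct characters.
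The empty string is one. We denote by $e$ (respectively, $e^{\ell}$) the number
of strings $Wc$ (respectively, $cW$) that occur in $T$, where $W$ is a maximal
repeat and $c$ is a character. An occurrence is \emph{primary} if it contains
the last position of an LZ77 factor, and \emph{secondary} otherwise. We use no
property of the factorization.

\subsection{Relationships among keys, runs, and maximal repeats}

Adjacent rows of a run stay adjacent when their character is prepended. This
classical fact is the source of the second identity below \cite{KMP,GNP}, and we
observe that it gives the first as well:

\begin{lemma}\label{lem:shift}
If $\row(p)$ is not the last row of a run and $q=\nxt(p)$, then $p,q\geq 1$ and
\[
\key(q-1)-\key(q)=\key(p-1)-\key(p),\qquad \nxt(p)=\nxt(p-1)+1 .
\]
\end{lemma}
\begin{proof}
The character $c=T[p-1]=T[q-1]$ occurs twice, so it is not $\#$ and $p,q\geq 1$.
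A string $T_s$ strictly between $T_{p-1}=cT_p$ and $T_{q-1}=cT_q$ would start
with $c$, and $T_{s+1}$ would lie strictly between $T_p$ and $T_q$. Thus
$\row(q-1)=\row(p-1)+1$, which gives the second identity. It also gives
$\key(q-1)-\key(p-1)=n+q-p=\key(q)-\key(p)$, which is the first.
\end{proof}

Hence $\key(p-1)-\key(p)$ is the same for all the positions $p$ whose rows lie
in a given run. We call this value the \emph{shift} of the run. The next
inequality comes from \cite{BCGPR}, and we prove it directly:

\begin{lemma}\label{lem:runs}
$r\leq e$.
\end{lemma}
\begin{proof}
It suffices to show that the last row of every run is the last row prefixed by
some string $Wc$ counted by $e$. For row $n-1$, take $W$ empty and $c$ the
largest character of $T$. Otherwise, let $p$ be the position in the row, let
$q=\nxt(p)$, and let $W$ be the longest common prefix of $T_p$ and $T_q$. The
occurrences of $W$ at $p$ and $q$ are followed by distinct characters, and they
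are preceded by distinct characters because the run ends. So $W$ is a maximal
repeat, and its extension $Wc$ in $T_p$ is not a prefix of $T_q$.
\end{proof}

\subsection{Predecessor data structures}

We work in the word RAM with words of $\Omega(\log n)$ bits, and we assume
$\sigma=n^{O(1)}$.\footnote{Larger characters that fit in a word can be replaced
by their ranks using perfect hashing \cite{FKS}. This takes $O(r)$ words, since
$T$ has at most $r$ distinct characters.} We use the following result of Willard
\cite{Willard}: a static set of $k$ integers in $[0..n^{O(1)}]$, each with
$O(1)$ words of satellite data, can be stored in $O(k)$ words so that the
largest element $\leq x$ (the \emph{predecessor} of $x$) and the smallest
element $\geq x$ (its \emph{successor}) are found in $O(\log\log n)$ time. The
same holds for pairs of such integers in lexicographic order, since a pair can
be encoded as one integer.

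\section{Combining rows and text positions}\label{sec:index}

We first count the occurrences of a pattern and locate one of them. This is the
task of backward search \cite{FM} and of the toehold lemma \cite{PP,BGI}, which
on keys are a single computation:

\begin{lemma}\label{lem:search}
With $O(r)$ words we can compute, in $O(m\log\log n)$ time, the number of
occurrences of a pattern $P\in[0..\sigma]^m$ and, if there are any, the
occurrence with the smallest row.
\end{lemma}
\begin{proof}
For every run we store its character $c$, its smallest and largest keys $\alpha$
and $\beta$, and its shift $\delta$. We read $P$ from right to left, maintaining
the smallest key $a$ and the largest key $b$ of an occurrence of the suffix $W$
read so far. The values for the empty string are stored. The occurrences of $W$
are exactly the positions with key in $[a..b]$.

The occurrences of $cW$ are the positions $p-1$ such that $\key(p)$ lies both in
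$[a..b]$ and in the interval $[\alpha..\beta]$ of a run of $c$. If no such
interval meets $[a..b]$, then $P$ does not occur. Otherwise, let
$(\alpha,\beta,\delta)$ and $(\alpha',\beta',\delta')$ describe the first and
the last run of $c$ whose interval meets $[a..b]$. All these endpoints are keys,
and prepending $c$ preserves lexicographic order, so the new values are
\[
a\leftarrow\max(a,\alpha)+\delta,\qquad b\leftarrow\min(b,\beta')+\delta' .
\]
The only candidates for the two runs are given by the successor of $(c,a)$ and
by the predecessor of $(c,b)$, among the pairs $(c,\alpha)$ and $(c,\beta)$ of
all runs. At the end we return $\lfloor b/n\rfloor-\lfloor a/n\rfloor+1$ and
$a\bmod n$.
\end{proof}

For example, $T=\mathtt{abaababaa}\#$ has $n=10$, so rows and positions are the
decimal digits of the keys:
\begin{center}
\begin{tabular}{l|cc|ccc|c|cccc}
key & 09 & 18 & 27 & 32 & 45 & 50 & 63 & 76 & 81 & 94\\
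\BWT & \texttt{a} & \texttt{a} & \texttt{b} & \texttt{b} & \texttt{b} & \# &
\texttt{a} & \texttt{a} & \texttt{a} & \texttt{a}\\
shift & \multicolumn{2}{c|}{$+9$} & \multicolumn{3}{c|}{$+49$} & $-41$ &
\multicolumn{4}{c}{$-31$}
\end{tabular}
\end{center}
The search for \texttt{aba} visits $[09..94]$, $[18..63]$, $[76..94]$ and
$[45..63]$. There are $6-4+1=3$ occurrences, and the one with the smallest row
is at position $5$.

The other occurrences are obtained by iterating $\nxt$. The following lemma, and
the idea of counting two marks per interval, are due to Nishimoto and Tabei
\cite{NT}. An extremal choice takes the place of their splitting process.

\begin{lemma}\label{lem:walk}
With $O(r)$ words we can list $p,\nxt(p),\dots,\nxt^{t-1}(p)$ in
$O(\log\log n+t)$ time, given $p$ and $t$.
\end{lemma}
\begin{proof}
Given a partition of the positions $[0..n-1]$ into intervals, called
\emph{buckets}, we \emph{mark} $p$ iff $\row(p)$ ends a run or $\nxt(p)$ starts
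a bucket. Among the partitions in which every bucket contains at least two
marks, take one with the largest number $k$ of buckets. The partition with one
bucket qualifies, since $r\geq 2$. Then:
\begin{enumerate}
\item $k\leq r$. Indeed, $\nxt$ is a permutation, so there are at most $r+k$
marks, and there are at least $2k$.
\item Every bucket contains at most three marks. Otherwise we could cut a bucket
just before its third mark and increase $k$, since cutting removes no mark.
\end{enumerate}
Position $0$ is marked. Call a \emph{piece} a marked position together with the
unmarked positions that directly follow it. If $p$ is unmarked, then
$\nxt(p)=\nxt(p-1)+1$ by Lemma \ref{lem:shift}, and $\nxt(p)$ does not start a
bucket. Thus both $\nxt(p)-p$ and the bucket of $\nxt(p)$ are constant on every
piece. With every bucket we store the at most four pieces that meet it, each
with its endpoints and its two constants. From $p$ and its bucket we then get
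$\nxt(p)$ and its bucket in constant time. The bucket of the initial position is
found by one predecessor query on the starts of the buckets.
\end{proof}

Applying Lemma \ref{lem:walk} to the position and to the count returned by Lemma
\ref{lem:search} completes the index:

\begin{theorem}\label{thm:index}
There is an index on $T$ of $O(r)$ words that reports the $\occ$ occurrences of
any $P\in[0..\sigma]^m$ in $O(m\log\log n+\occ)$ time.
\end{theorem}

\section{Bounds in terms of LZ factors and maximal repeats}

The main result of \cite{BCGPR} now follows:

\begin{theorem}[{\cite[Theorems 3 and 4]{BCGPR}}]\label{thm:main}
The $\occ=\pocc+\socc$ occurrences in $T$ of any $P\in[0..\sigma]^m$ can be
reported:
\begin{enumerate}
\item in $O(m(\log\log n+\log z)+\pocc\log^{\epsilon}z+\socc\log\log n)$ time,
with $O(z+r+\overline{r})$ words;
\item in $O(m\log\log n+\occ)$ time, with $O(e)$ words or with $O(e^{\ell})$
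words.
\end{enumerate}
\end{theorem}
\begin{proof}
The index of Theorem \ref{thm:index} is within the first pair of bounds, and it
takes $O(e)$ words by Lemma \ref{lem:runs}. For $O(e^{\ell})$ words, let
$T'[j]=T[n-2-j]$, so that $T'$ also ends with $\#$. The reverse of a string $W$
occurs in $T'$ at $j$ iff $W$ occurs in $T$ at $(n-1-j-|W|)\bmod n$. Hence the
maximal repeats of $T'$ are the reverses of those of $T$, and they have
$e^{\ell}$ right extensions. We index $T'$, search for the reverse of $P$, and
convert each reported position.
\end{proof}

Keys also simplify the remaining data structure of \cite{BCGPR}, a
representation of the suffix tree $\ST_T$. The proof, which is not needed for
Theorem \ref{thm:main}, is in the appendix.

\begin{theorem}[{\cite[Theorem 5]{BCGPR}}]\label{thm:tree}
$\ST_T$ can be represented in $O(e+e^{\ell})$ words so that
\textup{\texttt{stringDepth}}, \textup{\texttt{locateLeaf}},
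\textup{\texttt{isAncestor}}, \textup{\texttt{nLeaves}}, \textup{\texttt{child}}
and \textup{\texttt{firstChild}} take $O(1)$ time, and \textup{\texttt{parent}},
\textup{\texttt{nextSibling}}, \textup{\texttt{suffixLink}},
\textup{\texttt{weinerLink}} and \textup{\texttt{edgeChar}} (reading the next
character of an edge label) take $O(\log\log n)$ time. A second representation
in the same space gives up \textup{\texttt{isAncestor}},
\textup{\texttt{nLeaves}}, \textup{\texttt{weinerLink}} and
\textup{\texttt{edgeChar}}, and supports \textup{\texttt{suffixLink}} in $O(1)$
time.
\end{theorem}

\section*{Appendix}

\subsection*{Proof of Theorem \ref{thm:tree}}

The grouping of the nodes, and the use of predecessor search to find a parent,
are those of \cite{BCGPR}. We also use perfect hashing \cite{FKS}, which stores
a static dictionary in linear space with constant lookup time.

\begin{proof}
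We identify a node $W$ with its label, and we set $v(W)=(|W|,a(W))$, where
$a(W)$ is the smallest key of an occurrence of $W$. A node is a \emph{head} if
it is a maximal repeat or $T$ itself. There are at most $e+1$ heads, and exactly
$e$ edges leave them.

If $U$ is not a head, all its occurrences are preceded by the same character
$c\neq\#$, so their rows lie in one run. Let $\delta$ be its shift. Then
$U^{+}=cU$ is a node, and its subtree is that of $U$ with $c$ prepended to every
node. No node $W$ in the subtree of $U$ is a head, and all of them satisfy
\begin{equation}\label{eq:copy}
v(W^{+})=v(W)+(1,\delta).
\end{equation}
Let $h(W)$ be the first head in the sequence $W,W^{+},W^{++},\dots$. The nodes
$W$ with $h(W)=H$ are suffixes of $H$, so they form a single \emph{chain} under
this operation. We number the heads, and we represent $W$ by $h(W)$ and $v(W)$.
This gives \texttt{stringDepth}, and \texttt{locateLeaf} returns $n-|W|$. The
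value of \texttt{nLeaves} is constant on a chain, and we store it with the head.
Together with $a(W)$ it gives the interval of rows of $W$, so
\texttt{isAncestor} is a containment test.

The \emph{record} of an edge $(U,W)$ consists of $h(U)$, $h(W)$, $v(W)-v(U)$,
the first character of the edge label, and the smallest key of an occurrence of
that label. Given the record and one endpoint, we get the other endpoint in
constant time. By (\ref{eq:copy}), if $U$ is not a head then $(U,W)$ and
$(U^{+},W^{+})$ have the same record. Hence the edges that leave $U$ have the
same records as those that leave $h(U)$. We store these in a sorted list for
every head, and we hash them by head and first character. This gives
\texttt{firstChild} and \texttt{child}.

For the same reason, the edge into a node $W$ other than the root has the same
record as the edge into $X$, the first node in $W,W^{+},\dots,h(W)$ whose parent
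is a head. Such a node exists, because no head descends from a node that is not
a head. We find the record as the successor of $(h(W),|W|)$ among the $e$ pairs
$(h(X),|X|)$ in which $X$ is a child of a head. This gives \texttt{parent}, and
the next record in the list gives \texttt{nextSibling}.

The intervals $[\alpha..\beta]$ of the runs are disjoint. So are the intervals
$[\alpha+\delta..\beta+\delta]$, because the bijection $p\mapsto p-1$ sends
every run to consecutive rows. Given $\key(p)$, a predecessor query on the
former intervals returns $T[p-1]$ and $\key(p-1)$, and one on the latter returns
$T[p]$ and $\key(p+1)$. Iterating the second query from the key in a record
gives \texttt{edgeChar}. Applied to $a(W)$, the first query gives the only
Weiner link of a node $W$ that is not a head, and the second gives the suffix
link of a node $W$ that is not the shortest in its chain. We store the
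destinations of all other links: at most $e^{\ell}$ Weiner links from heads,
hashed by head and character, and one suffix link per chain.

For the second representation we drop $a(W)$ from $v(W)$. A suffix link inside a
chain then just decreases $|W|$ by one.
\end{proof}

\end{document}
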